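# Non-Analytic Crossover of the Dilute SU($\mathcal N_c$) Fermi Gas to All Orders in Temperature and Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** At second order in the scattering length, the thermodynamic potential of a dilute Fermi gas is known through fourth order in the temperature $T$ and the effective field $H$, apart from one numerically fitted constant. We derive the complete expansion. It holds at arbitrary partial polarization, with error estimates uniform in $H/T$. The non-analytic part, to all orders, consists of one integral of a digamma function against ideal-gas densities and one series with explicit coefficients. The fitted constant $1.62$ is replaced by a closed form equal to $1.472\ldots$, and the sixth order is written out in full. The spin susceptibility is shown to have a $T^4\ln T$ term, and the logarithms that cancel on the so-called analytic line reappear at sixth order. A second crossover, at the threshold of full polarization, is also obtained to all orders.

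## I. Introduction

Gapless particle-hole pairs spoil the Sommerfeld expansion of an interacting Fermi system. In three dimensions they produce a $T^3\ln T$ term in the specific heat [1,2], but no $T^2\ln T$ term in the spin susceptibility [3,4]. They also make the free energy non-analytic in the magnetic field, which affects the ferromagnetic transition [4]. Temperature and field cut off the same singularity, so there is a crossover between the two behaviors [5].

In the dilute gas these effects can be calculated without phenomenological input. At second order in the scattering length, the ground-state energy is due to Huang and Yang [6]. Lee and Yang wrote the pressure as a triple fugacity series [7], later extended to mixtures [8], but this series does not converge in the degenerate regime. The dependence on polarization at $T=0$ is known in closed form [9], and its logarithms have been studied in nuclear matter [10]. At finite temperature the free energy has been evaluated numerically, at second order [11] and recently at third order [12].

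The closest analytic work is that of How and Yip [14], building on Cheng and Yip [13]. They expanded the second-order potential through fourth order in $T$ and $H$ and found the leading crossover function. Their method matches a singular Sommerfeld series to a separate Fermi-surface calculation. It requires a weak field, stops at fourth order, and takes the $T^4$ coefficient from a fit.

Here we remove these three restrictions. The Lee–Yang series can be summed into a double integral over ideal-gas compressibilities. This integral is the thermal average of a function of three Fermi energies, whose singular part can be separated and averaged exactly. The main result is Eqs. (17)–(20). All statements concern the coefficients of perturbation theory through second order in the scattering length, and no Fermi-surface approximation is made.

## II. Thermodynamic Potential

### A. Model Hamiltonian

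We set $\hbar=k_B=2m=1$ and consider

$$
\mathcal H=\sum_{a=1}^{\mathcal N_c}\int d^3x\,\psi_a^\dagger(-\nabla^2-\mu_a)\psi_a+8\pi a_s\sum_{a<b}\int d^3x\,\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a ,\tag{1}
$$

with the usual renormalization in terms of the scattering length $a_s$. The ideal gas is described by

$$
Q_j(\mu)=-\tfrac{\sqrt\pi}{2}\,T^{j+1/2}\,\mathrm{Li}_{j+1/2}(-e^{\mu/T}),\qquad Q_j'=Q_{j-1}.\tag{2}
$$

The pressure, density and compressibility of one component are $Q_2$, $Q_1$ and $Q_0$, each divided by $4\pi^2$.

Through order $a_s^2$, the standard diagrams give [13,14]

$$
\begin{aligned}
\frac\Omega V={}&-\frac1{4\pi^2}\sum_aQ_2(\mu_a)+\frac{a_s}{2\pi^3}\sum_{a<b}Q_1(\mu_a)Q_1(\mu_b)\\
&-\frac{a_s^2}{2\pi^4}\sum_aQ_0(\mu_a)\Big[\sum_{b\ne a}Q_1(\mu_b)\Big]^2+\frac{a_s^2}{\pi^4}\sum_{a<b}W(\mu_a,\mu_b).
\end{aligned}\tag{3}
$$

The first three terms have ordinary Sommerfeld expansions. The last is the two-bubble diagram $\Omega_{2a}$, with

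$$
\begin{aligned}
W(\mu_a,\mu_b)&=K_T(\mu_a,\mu_b,\mu_a)+K_T(\mu_b,\mu_a,\mu_b),\\
K_T(\mu_1,\mu_2,\mu_3)&=(4\pi^2)^3\,\mathrm P\!\!\int\prod_{i=1}^3\Big[\frac{d^3k_i}{(2\pi)^3}\,n(k_i^2-\mu_i)\Big]\frac1{2\,\mathbf p\cdot\mathbf q}.
\end{aligned}\tag{4}
$$

Here $n$ is the Fermi function, $\mathbf p=\mathbf k_1-\mathbf k_3$ and $\mathbf q=\mathbf k_2-\mathbf k_3$. Until Sec. VI we treat one pair of components and write $H=\mu_a-\mu_b$.

### B. Factorization of the Two-Bubble Diagram

First replace each Fermi function by $e^{-s_i(k_i^2-\mu_i)}$. The Cartesian components of $\mathbf p$ and $\mathbf q$ are then Gaussian, with variances $v_{1,2}=1/(2s_{1,2})+1/(2s_3)$ and covariance $c=1/(2s_3)$. Using $\mathrm P(1/x)=\int_0^\infty\sin(\tau x)\,d\tau$, the normalized average of $1/(2\mathbf p\cdot\mathbf q)$ is

$$
\frac12\,\mathrm{Im}\int_0^\infty\frac{d\tau}{[1-2ic\tau+(v_1v_2-c^2)\tau^2]^{3/2}}
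=\frac12\,\mathrm{Im}\frac1{\sqrt{v_1v_2-c^2}-ic}
=\frac{s_1s_2s_3}{(s_1+s_3)(s_2+s_3)} .
$$

Restoring the normalization, $K_T$ becomes

$$
\frac{1}{(s_1+s_3)(s_2+s_3)}\prod_{i=1}^3\frac12\sqrt{\frac\pi{s_i}}\,e^{s_i\mu_i},
$$

which is the summand of the Lee–Yang series [7].

For $\mu_i<0$, each Fermi function is an alternating sum of such Gaussians, with $s_i=1/T,2/T,\dots$. We write the two denominators as integrals of exponentials. The three sums then separate, and

$$
K_T=\int_0^\infty\!dx\int_0^\infty\!dy\;Q_0(\mu_1-x)\,Q_0(\mu_2-y)\,Q_0(\mu_3-x-y).\tag{5}
$$

To justify the summation and remove the restriction on $\mu_i$, integrate (4) over $\mathbf k_3$ at fixed $\mathbf p,\mathbf q$. This leaves a Schwartz function of six variables. Its integral against $\sin(\tau\,\mathbf p\cdot\mathbf q)$ is $O(\tau^{-3})$ by stationary phase, with a constant controlled by Schwartz norms. The fugacity series converges in those norms, so termwise summation is allowed.

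The same bound shows that (4) is analytic in the strips $|\mathrm{Im}\,\mu_i|<\pi T$. So is the right side of (5), since $Q_0$ decays exponentially to the left. Hence (5) holds for all real $\mu_i$ and all $T>0$.

We shall also use

$$
G_T(u,v)=\int_0^\infty dy\,Q_0(u-y)Q_0(v-y),\qquad(\partial_u+\partial_v)G_T=Q_0(u)Q_0(v).\tag{6}
$$

## III. Isolating the Singular Terms

### A. Temperature as an Average over Fermi Energies

We use the familiar representation of a Fermi function as an average of step functions [15]. Let $\xi$ have probability density $1/[4T\cosh^2(\xi/2T)]$. With $x_+=\max(x,0)$,

$$
Q_0(\mu)=\langle(\mu+\xi)_+^{1/2}\rangle,\qquad \langle e^{s\xi}\rangle=\sigma(s)\equiv\frac{\pi Ts}{\sin\pi Ts}.\tag{7}
$$

For a function $F$ of several energies, let $\bar F$ be its average when each argument receives an independent shift $\xi_i$. Then $K_T=\bar K_0$ and $G_T=\bar G_0$, where the subscript $0$ means $T=0$.

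Suppose $F$ is continuous, polynomially bounded, and smooth on an open set $U$. On compact subsets of $U$,

$$
\bar F\sim\prod_i\sigma(\partial_i)\,F .\tag{8}
$$

Dropping the terms of order $T^{2M}$ and higher leaves an error $O(T^{2M})$, and the same is true for every derivative.

To see this, use a smooth cutoff to split $F$ into a smooth, compactly supported part and a part that vanishes near the compact set. Taylor's theorem applies to the first part. For the second, derivatives can be moved onto the density of the $\xi_i$, and the contribution is exponentially small in $1/T$.

The points needed in (4) are singular points of $K_0$. We must therefore remove the singularity before using (8).

### B. The Zero-Temperature Kernel

Define

$$
\phi_j(y)=\frac{y^j}{4\,j!}\Big(\ln|y|+1-\sum_{i=1}^j\frac1i\Big),\qquad\phi_j'=\phi_{j-1},
$$

and set $B(u,v)=G_0(u,v)-\phi_2(u-v)$. For $u,v>0$,

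$$
B(u,v)=\tfrac14\sqrt{uv}\,(u+v)+(u-v)^2\Big[\tfrac1{16}-\tfrac14\ln(\sqrt u+\sqrt v)\Big].\tag{9}
$$

Indeed, with this expression $B+\phi_2$ obeys the differential equation in (6) and vanishes at $uv=0$. Note that $B$ is analytic at $u=v$.

Let $d=\mu_1+\mu_2-\mu_3$. At $T=0$, Eq. (5) reads

$$
K_0=\int_{-\infty}^{\mu_1}\!du\int_{-\infty}^{\mu_2}\!dv\;u_+^{1/2}\,v_+^{1/2}\,(u+v-d)_+^{1/2}.
$$

Define $A$, for all real arguments, by

$$
K_0=A+\Lambda(\mu_1,\mu_3-\mu_2)+\Lambda(\mu_2,\mu_3-\mu_1),\qquad
\Lambda(u,z)=\int_0^zdx\,(u-x)_+^{1/2}\phi_2(z-x).\tag{10}
$$

Suppose that $\mu_1,\mu_2,\mu_3,d$ are all positive, and split both integrations in $K_0$ at $d$. The two cross terms are $\int_d^{\mu_i}\sqrt u\,G_0(u,d)\,du$, and their $\phi_2$ parts are exactly the two $\Lambda$ terms in (10). What remains is

$$
A=b_0\,d^{7/2}+\sum_{i=1}^2\int_d^{\mu_i}\!du\,\sqrt u\,B(u,d)+\int_d^{\mu_1}\!du\int_d^{\mu_2}\!dv\,\sqrt{uv(u+v-d)} .\tag{11}
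$$

Here $b_0=K_0(1,1,1)=(22-4\ln2)/105$ is the Huang–Yang constant [6].

At the corners of the last integration rectangle, $u+v-d$ takes the values $d,\mu_1,\mu_2,\mu_3$, so it is positive throughout. Thus $A$ is real analytic wherever these four energies are positive. It is also an elementary function (Appendix B).

### C. Thermal Average of the Logarithm

Let $\eta$ be the difference of two independent copies of $\xi$, and put $\hat\eta=\eta/2\pi T$. From (7), for $\mathrm{Re}\,z>0$,

$$
\Big\langle\frac1{z+i\hat\eta}\Big\rangle=\int_0^\infty\frac{\tau^2e^{-z\tau}\,d\tau}{4\sinh^2(\tau/2)}=\sum_{k\ge1}\frac{2k}{(k+z)^3}=\frac{d^2}{dz^2}\big[z\,\psi(1+z)\big],
$$

where $\psi$ is the digamma function. Integrating twice and fixing the constants at $z\to+\infty$ gives

$$
\langle(z+i\hat\eta)\ln(z+i\hat\eta)\rangle=z\,\psi(1+z)-\tfrac12 .\tag{12}
$$

Now let $z\to iy/2\pi T$. The imaginary part of (12) yields

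$$
\langle\phi_1(y+\eta)\rangle=\tfrac14\,yL(y),\qquad L(y)=\ln(2\pi T)+\mathrm{Re}\,\psi\Big(1+\frac{iy}{2\pi T}\Big).\tag{13}
$$

The function $L$ passes from $\ln(2\pi T)-\gamma_E$ at $y=0$ to $\ln|y|$ at $|y|\gg T$.

The real part of (12) yields $\langle|y+\eta|\rangle=y\coth(y/2T)$, so $\eta$ has density $\partial_y^2[y/(e^{y/T}-1)]$. Two integrations by parts give, for $s>1$,

$$
\langle|\eta|^s\rangle=2(s-1)\Gamma(s+1)\zeta(s)T^s .
$$

Differentiating at $s=2n$, we obtain

$$
\langle\phi_{2n}(\eta)\rangle=\tfrac12(2n-1)\zeta(2n)\,T^{2n}(\ln T+c_n),\qquad
c_n=\frac{2n}{2n-1}-\gamma_E+\frac{\zeta'(2n)}{\zeta(2n)} .\tag{14}
$$

The averages $\langle\phi_{2n+1}(\eta)\rangle$ vanish by symmetry.

## IV. Sommerfeld Expansion to All Orders

### A. Averaging the Kernel

In each $\Lambda$ term of (10), the two arguments involve different $\mu_i$ and are shifted independently. The average is therefore

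$$
\Phi(u,z)=\Big\langle\int_0^{z+\eta}dx\,Q_0(u-x)\,\phi_2(z+\eta-x)\Big\rangle .
$$

Put $Y(u)=2\Phi(u,0)$ and $\varphi(y)=\langle\phi_2(y+\eta)\rangle$. The function $\varphi$ is even, and $\varphi'=yL/4$ by (13). Splitting the integral at $x=z$ gives

$$
\Phi(u,z)=\tfrac12Y(u-z)+\int_0^zdy\,Q_0(u-z+y)\,\varphi(y).\tag{15}
$$

By (10), $K_T(\mu_a,\mu_b,\mu_a)=\bar A+\Phi(\mu_a,H)+\Phi(\mu_b,0)$. Hence

$$
K_T(\mu_a,\mu_b,\mu_a)=\bar A(\mu_a,\mu_b,\mu_a)+Y(\mu_b)+\int_0^Hdy\,Q_0(\mu_b+y)\,\varphi(y).\tag{16}
$$

Adding the expression with $a\leftrightarrow b$ combines the integrals into $\int_0^H[Q_0(\mu_b+y)-Q_0(\mu_a-y)]\varphi\,dy$. We integrate this by parts, using the primitive of the bracket that vanishes at both ends.

### B. The Complete Expansion

We have thus shown that, at every temperature,

$$
\boxed{\,W(\mu_a,\mu_b)=R(\mu_a,\mu_b)+Y(\mu_a)+Y(\mu_b)+X(\mu_a,\mu_b)\,}\tag{17}
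$$

where $R=\bar A(\mu_a,\mu_b,\mu_a)+\bar A(\mu_b,\mu_a,\mu_b)$, and the crossover term is

$$
X=\frac14\int_0^Hdy\;yL(y)\,\big[Q_1(\mu_a)+Q_1(\mu_b)-Q_1(\mu_a-y)-Q_1(\mu_b+y)\big].\tag{18}
$$

As $T\to0$, the other terms have the expansions

$$
R\sim\sigma(\partial_1)\sigma(\partial_2)\sigma(\partial_3)A\,\Big|_{(\mu_a,\mu_b,\mu_a)}+(a\leftrightarrow b),\tag{19}
$$

$$
Y(\mu)\sim-\sum_{n\ge2}(2n-1)\,\zeta(2n)\,(\ln T+c_n)\,T^{2n}\,Q_{3-2n}(\mu).\tag{20}
$$

*For any $M$, dropping the terms of order $T^{2M}$ and higher in (19) and (20) leaves an error $O(T^{2M}\ln T)$. The bound is uniform for $\mu_a,\mu_b$ in any compact subset of $(0,\infty)$, whatever the value of $H/T$. It also holds after any fixed number of derivatives in $\mu_a$ and $\mu_b$.*

Equation (19) follows from (8). At $(\mu_a,\mu_b,\mu_a)$ we have $d=\mu_b>0$, so $A$ is analytic there. In particular, every coefficient in (19) is analytic across $H=0$.

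For (20), expand $Q_0(\mu-x)$ in powers of $x$ inside $\Phi(\mu,0)$, and use

$$
\int_0^\eta dx\,\frac{x^j}{j!}\,\phi_2(\eta-x)=\phi_{j+3}(\eta).
$$

This gives $Y\sim2\sum_j(-1)^jQ_{-j}(\mu)\langle\phi_{j+3}(\eta)\rangle$, which is (20) by (14). For $|\eta|<\mu/2$ the derivatives of $Q_0$ are bounded uniformly as $T\to0$, so the Taylor remainder is $O(\langle\eta^{2M}(1+|\ln|\eta||)\rangle)=O(T^{2M}\ln T)$. The region $|\eta|\ge\mu/2$ contributes an exponentially small amount. Derivatives in $\mu$ only lower the index of $Q$, so the same estimate covers them.

## V. The Crossover Behavior

### A. A Recursion for Weak Fields

Let $\mu=(\mu_a+\mu_b)/2$, $t=T/\mu$, $h=H/\mu$ and $\rho=\sqrt{t^2+h^2}$. The dimensionless function of Ref. [14] is $w_{2a}=3W/(\pi^2\mu^{7/2})$.

Set $\mu=1$. Expanding (19), (20) and the bracket in (18) in their small arguments gives

$$
w_{2a}=\sum_{n<M}f_{2n}(t,h)+O(\rho^{2M}\ln\rho),\tag{21}
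$$

uniformly in $h/t$. Here we used $L(y)=\ln\max(t,|y|)+O(1)$.

Each $f_{2n}$ is the sum of a polynomial, a polynomial times $\ln t$, and an integral of $L$ against a polynomial. It scales as

$$
f_{2n}(xt,xh)=x^{2n}\big[f_{2n}(t,h)+u_{2n}(t,h)\ln x\big],\tag{22}
$$

where $u_{2n}$ is a polynomial and $u_0=u_2=0$. No higher power of the logarithm occurs at any order.

The field dependence is most easily generated from a differential equation. Write $q_a=Q_0(\mu_a)$. Equation (5) gives

$$
\frac{d}{d\mu_a}K_T(\mu_a,\mu_b,\mu_a)=q_a\,G_T(\mu_a,\mu_b).
$$

Together with (6), this yields the exact identity

$$
\frac{\partial^2W}{\partial\mu_a\partial\mu_b}=\big(\tfrac14\partial_\mu^2-\partial_H^2\big)W=S\equiv\tfrac12(q_a+q_b)q_aq_b-(q_a-q_b)\big[\tfrac14HL(H)+\partial_H\bar B\big].\tag{23}
$$

We may insert (21) termwise. The expansions of $R$, $Y$ and the bracket in (18) can be differentiated, and two derivatives of $X$ involve no derivative of $L$. The $\mu$ dependence of each term follows from (22), and we find

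$$
\partial_h^2f_{2n+2}=\frac{(4n-7)(4n-5)}{16}\,f_{2n}+\Big(n-\frac32\Big)u_{2n}-\frac3{\pi^2}S_{2n},\tag{24}
$$

where $S_{2n}$ is the part of $S$ of degree $2n$ at $\mu=1$. Since $f_{2n+2}$ is even in $h$, it is fixed by (24) and its value at $h=0$.

Let $\theta=\pi^2t^2$ and

$$
\mathcal L(y)=\ln\frac{\pi t}2+\mathrm{Re}\,\psi\Big(1+\frac{iy}{2\pi t}\Big).
$$

Equations (8) and (9) give $\partial_H\bar B=-\frac h4\ln4+\frac{h^3}{64}+\frac{5\theta h}{96}+\dots$. With $Q_0\sim\sigma(\partial_\mu)\sqrt\mu$, the first source terms are $S_0=1$ and

$$
\begin{aligned}
S_2&=-\frac\theta8-\frac{5h^2}{32}-\frac{h^2}8\mathcal L(h),\\
S_4&=-\frac{19\theta^2}{384}-\frac{23\theta h^2}{256}-\frac{29h^4}{2048}-\frac{h^2(h^2+4\theta)}{256}\mathcal L(h).
\end{aligned}
$$

### B. The Fourth and Sixth Orders

At $h=0$ we have $X=0$. Evaluating (19) as in Appendix A and adding (20), we obtain

$$
\begin{aligned}
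f_4(t,0)&=\pi^2t^4\Big[\frac{109-6\ln2}{480}-\frac{\ln t+c_2}{10}\Big],\\
f_6(t,0)&=\pi^4t^6\Big[\frac{317+398\ln2}{26880}-\frac{\ln t+c_2}{80}-\frac{\ln t+c_3}{84}\Big].
\end{aligned}\tag{25}
$$

The lowest two orders take their known values,

$$
f_0=\frac{4(11-2\ln2)}{35\pi^2},\qquad f_2=\Big(\frac12-\ln2\Big)t^2-\frac{1+2\ln2}{8\pi^2}h^2 .
$$

Two further steps of (24) give

$$
f_4=f_4(t,0)+\frac{15-6\ln2}{64}t^2h^2+\frac{19-2\ln2}{512\pi^2}h^4+\frac3{8\pi^2}\int_0^hdy\,y^2(h-y)\,\mathcal L(y),\tag{26}
$$

$$
\begin{aligned}
f_6={}&f_6(t,0)+\frac3{32}h^2f_4(t,0)+\frac{63\pi^2}{1280}t^4h^2+\frac{107-6\ln2}{4096}t^2h^4+\frac{533-6\ln2}{245760\pi^2}h^6\\
&+\frac3{256\pi^2}\int_0^hdy\,y^2(h-y)\big[y^2+(h-y)^2+4\pi^2t^2\big]\mathcal L(y).
\end{aligned}\tag{27}
$$

Equation (26) can be compared with Ref. [14]. Its logarithmic coefficient is $u_4=-\pi^2t^4/10+h^4/(32\pi^2)$. For $t\ll h$, Stirling's series for $\psi$ produces the terms

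$$
\frac{29-102\ln2}{1536\pi^2}\,h^4,\qquad\frac{19-6\ln2}{64}\,t^2h^2,\qquad\frac{\pi^4}{63}\,\frac{t^6}{h^2}.
$$

These agree with the coefficients $D_1$, $D_2$, $E_2$, $F_3$ and $F_{4,1}$ found there.

The coefficient of $t^4$ at $h=0$, previously known only from a fit, is

$$
E_1=\pi^2\Big[\frac{15-2\ln2}{160}+\frac1{10}\Big(\gamma_E-\frac{\zeta'(4)}{\zeta(4)}\Big)\Big]=1.472\ldots\tag{28}
$$

The fitted value is $1.62$, and the fourth-order form was reported to describe the data up to $t\approx0.2$ [13]. However, $f_6(t,0)\approx t^6(0.598-2.377\ln t)$. The apparent coefficient $E_1+f_6/t^4$ is then $1.53$ at $t=0.1$ and $1.65$ at $t=0.2$. The omitted sixth order thus has the right sign and size to explain the difference.

### C. Fate of the Analytic Line

How and Yip observed that the fourth-order logarithms cancel on the ray where $u_4=0$. This ray is

$$
\frac t{|h|}=\Big|\frac{D_2}{D_1}\Big|^{1/4}=\frac{5^{1/4}}{2\pi}.
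$$

The last expression corrects the evaluation printed in Ref. [14]. From (27),

$$
\pi^2u_6=-\frac{41\theta^3}{1680}-\frac{3\theta^2h^2}{320}+\frac{\theta h^4}{256}+\frac{3h^6}{5120}.
$$

On the ray $\theta=\sqrt5\,h^2/4$, so $w_{2a}$ contains the term

$$
-\frac1{\pi^2}\Big(\frac3{1280}+\frac{5\sqrt5}{5376}\Big)h^6\ln|h| .\tag{29}
$$

The potential is therefore not analytic along this line.

On the $t$ axis, a logarithm occurs at every order from the fourth on. The Taylor coefficients of $\sigma$ are non-negative and the odd derivatives of $\sqrt\mu$ are positive, so all contributions to $t^{2n}\ln t$ in (20) have the same sign. The coefficient of $t^{2n}\ln t$ in $w_{2a}$ is negative, with magnitude at least $3\pi^{-5/2}(2n-1)\Gamma(2n-\frac72)$. The series is thus asymptotic but divergent.

### D. The Threshold of Full Polarization

The estimates of Sec. IV require both components to be degenerate. We now fix $\mu_a>0$ and let $T\to0$ with $\mu_b/T$ bounded above. By (5) and (6),

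$$
W=\int_0^\infty dy\,\big[Q_0(\mu_b-y)\,G_T(\mu_a,\mu_a-y)+Q_0(\mu_a-y)\,G_T(\mu_b,\mu_b-y)\big].
$$

In each term, the factor containing $\mu_b$ decays like $e^{-y/T}$. In the first term we write $G_T=\bar B+\varphi$ and integrate the $\varphi$ part by parts. We then expand the smooth factors $\bar B(\mu_a,\mu_a-y)$ and $Q_0(\mu_a-y)$ in $y$, using

$$
\int_0^\infty dy\,\frac{y^j}{j!}\,Q_0(\mu-y)=Q_{j+1}(\mu).
$$

The Taylor remainders are bounded as in Sec. IV, and we obtain

$$
\begin{aligned}
W={}&\sum_{j=0}^{M-1}(-1)^j\Big[B_j\,Q_{j+1}(\mu_b)+Q_{-j}(\mu_a)\int_{-\infty}^{\mu_b}du\,Q_0(u)Q_{j+1}(u)\Big]\\
&+\frac{\pi^2T^2}{12}(\ln T+c_1)\,Q_1(\mu_b)+\frac14\int_0^\infty dy\,yL(y)\,Q_1(\mu_b-y)+O(T^{M+3/2}).
\end{aligned}\tag{30}
$$

Here $B_j=\partial_v^j\bar B(\mu_a,v)|_{v=\mu_a}$, whose expansion in $T^2$ is given by (8) and (9). The leading value $B_0=\mu_a^2/2$ reproduces the second-order impurity energy $2a_s^2\mu_a^2/\pi^2$ [16].

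At fixed $\mu_b/T$, the entire expansion contains only one logarithmic term, of order $T^{7/2}\ln T$:

$$
\Big[\frac{\pi^2T^2}{12}Q_1(\mu_b)+\frac14Q_3(\mu_b)\Big]\ln\frac T{\mu_a}.\tag{31}
$$

This is the finite-temperature counterpart of the single logarithm $\frac2{105}\mu_b^{7/2}\ln\mu_b$ known at $T=0$ [9,17].

For a non-degenerate minority, $Q_3=T^2Q_1$. Each impurity then contributes the non-analytic free energy

$$
\Big(\frac13+\frac1{\pi^2}\Big)a_s^2\,T^2\ln\frac T{\mu_a}.
$$

## VI. Generalization to SU($\mathcal N_c$)

### A. Equation of State

Substituting (17)–(20) in (3) gives the complete expansion for any set of positive chemical potentials. For weak fields, put $\mu_a=\mu_0(1+h_a)$ with $\sum_ah_a=0$, and let $t=T/\mu_0$ and $m_{ab}=1+(h_a+h_b)/2$. By (22),

$$
\frac{\Omega_{2a}}V\sim\frac{a_s^2\mu_0^{7/2}}{3\pi^2}\sum_{a<b}\sum_{n\ge0}m_{ab}^{7/2-2n}\Big[f_{2n}(t,h_a-h_b)-u_{2n}(t,h_a-h_b)\ln m_{ab}\Big].\tag{32}
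$$

For $\mathcal N_c>2$, the first correction to the non-analytic term of Ref. [14] is in general of fifth order, rather than sixth. Inside the sum in (32) it reads

$$
-\frac14\sum_{a<b}(h_a+h_b)\,f_4(t,h_a-h_b).
$$

For example, $(h_1,h_2,h_3)=(2x,-x,-x)$ at $t=0$ gives the logarithmic term $-81x^5\ln|x|/(64\pi^2)$.

### B. Response Functions

Let all chemical potentials equal $\mu$, and let $N_a$ be the density of component $a$. At $H=0$, Eq. (23) reduces to $\partial_a\partial_bW=Q_0^3$. For $a\neq b$, differentiating (3) then gives

$$
\frac{\partial N_a}{\partial\mu_b}=-\frac{a_s}{2\pi^3}Q_0^2+\frac{a_s^2}{\pi^4}\Big[(\mathcal N_c-3)Q_0^3+2(\mathcal N_c-1)Q_{-1}Q_0Q_1\Big].\tag{33}
$$

This holds at every temperature, and its low-temperature expansion has no logarithm at any order.

The spin susceptibility is $\chi=\partial N_a/\partial\mu_a-\partial N_a/\partial\mu_b$. Since

$$
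\partial_a^2W=\frac12\frac{d^2}{d\mu^2}W(\mu,\mu)-Q_0^3 ,
$$

all its logarithms are contained in $-(\mathcal N_c-1)a_s^2\,Y''(\mu)/\pi^4$. With $\chi_0=\sqrt\mu/4\pi^2$ and $k_\mu=\sqrt\mu$, the first of them, at fixed $\mu$, is

$$
\frac{\delta\chi}{\chi_0}=\frac{\pi^2}{20}\,(\mathcal N_c-1)\,(k_\mu a_s)^2\,t^4\ln t .\tag{34}
$$

This confirms the known absence of a $T^2\ln T$ term [3,4], and identifies the leading non-analytic term at order $a_s^2$.

## VII. Discussion and Conclusion

We have obtained the low-temperature equation of state of the dilute SU($\mathcal N_c$) gas, at order $a_s^2$, to all orders in temperature and with no fitted input. The same function $L$ governs the crossover at every order, both near zero polarization and near full polarization. The reason is Eq. (10): the singular factors in the kernel each depend on a single difference of Fermi energies.

The higher terms matter for the analysis of data. At $t=0.2$ the sixth order shifts the apparent $t^4$ coefficient by about twelve percent. At temperatures where the series is no longer useful, the exact formulas (5) and (33) remain available.

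We have not treated order $a_s^3$, where three-pair processes and Cooper logarithms enter [2]. At fixed coupling those effects compete with the higher terms found here. Our results apply to the $a_s^2$ coefficient, which can be isolated by varying the coupling.

## Appendix A: Sommerfeld Coefficients at Zero Field

Let $D_1=\partial_1+\partial_3$, $D_2=\partial_2+\partial_3$ and $\delta=\partial_1+\partial_2+\partial_3$. In (11), $D_i$ differentiates with respect to $\mu_i$ at fixed $d$, so

$$
D_1A=\sqrt{\mu_1}\,B(\mu_1,d)+\int_d^{\mu_2}dv\,\sqrt{\mu_1v(\mu_1+v-d)},\qquad D_1D_2A=\sqrt{\mu_1\mu_2\mu_3}.
$$

On the diagonal $\mu_1=\mu_2=\mu_3=\mu$, the operator $\delta$ acts as $d/d\mu$. With $\lambda=\ln4\mu$ and $u=\mu(1+y)$, Eq. (9) gives

$$
\frac{\sqrt u\,B(u,\mu)}{\mu^{5/2}}=\frac12+\frac{3y}4+\frac{5-2\lambda}{16}y^2-\frac{1+2\lambda}{32}y^3-\frac{1-\lambda}{64}y^4+\frac{4-3\lambda}{384}y^5+\dots
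$$

Put $s=D_1+D_2$ and $p=D_1D_2$. On the diagonal, an operator of order $k$ applied to $A$ gives $\mu^{7/2-k}$ times the following value.

| Order | Operators | Values |
|---|---|---|
| 0 | $1$ | $b_0$ |
| 1 | $s$ | $1$ |
| 2 | $s^2,\ p$ | $7/2,\ \ 1$ |
| 3 | $s^3,\ sp$ | $(29-2\lambda)/4,\ \ 2$ |
| 4 | $s^4,\ s^2p,\ p^2$ | $(21-6\lambda)/8,\ \ 1,\ \ 1/2$ |
| 5 | $s^5,\ s^3p,\ sp^2$ | $3(\lambda-1)/4,\ \ 0,\ \ 0$ |
| 6 | $s^6,\ s^4p,\ s^2p^2,\ p^3$ | $-15(4+\lambda)/8,\ \ -3,\ \ -1,\ \ -1/2$ |

For even $k$, let $\Sigma_k=\sum_i\partial_i^k=(\delta-D_1)^k+(\delta-D_2)^k+(\delta-s)^k$. Then

$$
\prod_i\sigma(\partial_i)=1+\frac{(\pi T)^2}6O_2+\frac{(\pi T)^4}{360}O_4+\frac{(\pi T)^6}{45360}O_6+\dots,
$$

with $O_2=\Sigma_2$, $O_4=5\Sigma_2^2+2\Sigma_4$ and $O_6=35\Sigma_2^3+42\Sigma_2\Sigma_4+16\Sigma_6$. Explicitly,

$$
\begin{aligned}
O_2={}&3\delta^2-4\delta s+2s^2-2p,\\
O_4={}&51\delta^4-136\delta^3s+\delta^2(164s^2-84p)-\delta(96s^3-104sp)+24(s^2-p)^2,\\
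O_6={}&1371\delta^6-5484\delta^5s+\delta^4(10518s^2-4134p)-\delta^3(11616s^3-10200sp)\\
&+\delta^2(7704s^4-11376s^2p+3000p^2)-\delta(2880s^5-6192s^3p+3504sp^2)\\
&+480s^6-1440s^4p+1488s^2p^2-480p^3 .
\end{aligned}
$$

Inserting the table and then setting $\mu=1$ gives

$$
O_2A=\frac12-\ln2,\qquad O_4A=\frac{109-6\ln2}8,\qquad O_6A=\frac{9\,(317+398\ln2)}{32}.
$$

From (20),

$$
Y(1)=-\Big(\frac{\theta^2}{60}+\frac{\theta^3}{480}\Big)(\ln t+c_2)-\frac{\theta^3}{504}(\ln t+c_3)+\dots
$$

Since $w_{2a}(t,0)=6(\bar A+Y)/\pi^2$, this proves (25).

On $\bar A(\mu_a,\mu_b,\mu_a)$ the field derivative acts as $\partial_H=D_1-\delta/2$. The table therefore also yields the field-dependent polynomial coefficients in (26) and (27) without the recursion (24). The two calculations agree.

## Appendix B: Elementary Form of the Kernel

Let $k_i=\sqrt{\mu_i}$, $k_4=\sqrt d$ and $\ell(x,y)=\ln\frac{|x-y|}{x+y}$. Define

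$$
P(k)=\frac{k^3(15k^4-42k^2d+35d^2)}{420},\qquad
E=\frac{15(\mu_1^2+\mu_2^2)+60\mu_1\mu_2-27d(\mu_1+\mu_2)+8d^2}{210}.
$$

When all four energies are positive,

$$
K_0=P(k_1)\,\ell(k_2,k_3)+P(k_2)\,\ell(k_1,k_3)-P(k_4)\,\ell(k_1k_2,k_3k_4)+k_1k_2k_3E .\tag{B1}
$$

The right side extends continuously to coinciding energies, because $\mu_1\mu_2-\mu_3d=(\mu_3-\mu_1)(\mu_3-\mu_2)$.

To verify (B1), apply $D_1$. The three logarithms have derivatives

$$
\frac{k_2}{k_3(\mu_1-d)},\qquad-\frac1{k_1k_3},\qquad\frac{k_2k_4}{k_1k_3(\mu_1-d)},
$$

and $D_1P(k_1)=k_1(\mu_1-d)^2/8$. The polynomial identity

$$
\frac{k_1P(k_1)-k_4P(k_4)}{\mu_1-d}-\frac{P(k_2)}{k_2}+\frac{\mu_1+\mu_3}2E+\mu_1\mu_3D_1E=\frac{\mu_1\mu_3(\mu_2+\mu_3)}4
$$

then shows that the derivative of the right side of (B1) is $k_1G_0(\mu_2,\mu_3)$, which equals $D_1K_0$. Both sides vanish when $k_1$ or $k_3$ reaches zero, so (B1) follows. At equal energies it gives $b_0=(22-4\ln2)/105$.

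Finally, the substitution $k=\sqrt{u-x}$ and one integration by parts reduce $\Lambda$ to the integral of a rational function. Hence $A$, and every coefficient in (19), is elementary.

## References

[1] C. J. Pethick and G. M. Carneiro, Phys. Rev. A **7**, 304 (1973).

[2] A. V. Chubukov, D. L. Maslov, and A. J. Millis, Phys. Rev. B **73**, 045128 (2006).

[3] G. M. Carneiro and C. J. Pethick, Phys. Rev. B **16**, 1933 (1977).

[4] D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. B **55**, 9452 (1997); Phys. Rev. Lett. **82**, 4707 (1999).

[5] J. Betouras, D. Efremov, and A. Chubukov, Phys. Rev. B **72**, 115112 (2005); D. L. Maslov and A. V. Chubukov, Phys. Rev. B **79**, 075112 (2009).

[6] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957).

[7] T. D. Lee and C. N. Yang, Phys. Rev. **105**, 1119 (1957); **116**, 25 (1959).

[8] R. K. Pathria and M. P. Kawatra, Prog. Theor. Phys. **27**, 638 (1962).

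[9] S. Kanno, Prog. Theor. Phys. **44**, 813 (1970).

[10] N. Kaiser, arXiv:1504.00604; C. Wellenhofer, J. W. Holt, and N. Kaiser, arXiv:1603.02935.

[11] R. A. Duine and A. H. MacDonald, Phys. Rev. Lett. **95**, 230403 (2005); C.-H. Huang and M. A. Cazalilla, arXiv:2211.12882.

[12] O. Grocholski and P. H. Chankowski, arXiv:2510.22719.

[13] C.-H. Cheng and S.-K. Yip, Phys. Rev. A **95**, 033619 (2017).

[14] P. T. How and S.-K. Yip, arXiv:1804.06251.

[15] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

[16] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).

[17] C. Wellenhofer, arXiv:1707.09222.
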